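\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sO}{\mathsf O}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\odd}{\operatorname{odd}}

\title{Errors Cancel: Warm-start complexity of Metropolis-adjusted kinetic Langevin Monte Carlo, with or without a Lipschitz Hessian}
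\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the OBABO splitting of kinetic Langevin dynamics with friction $2\sqrt m$, adjusted with Neal's non-reversibly updated uniform, for targets $e^{-U}$ on $\R^d$ with $mI\preceq\nabla^2U\preceq LI$ and $\kappa=L/m$. The accelerated mixing bounds of Bou-Rabee and of Oberd\"orster for this chain require a Lipschitz Hessian. Without that assumption, we prove that the chain mixes from a warm start after $\tilde O(\kappa^{2/3}d^{1/3}+\kappa^{7/10}d^{1/5})$ gradient evaluations. If the Hessian has scale-invariant Lipschitz constant $l$ in the Frobenius norm, we also prove the bound $\tilde O(\sqrt\kappa\,d^{1/4}+l^{2/5}d^{1/5}+\kappa^{3/14}l^{2/7}d^{1/7})$, which improves on the best known bound $\tilde O((\sqrt\kappa+\sqrt l\,)d^{1/4})$. For $d\ge\kappa^{1/4}$ and every $l\in[0,\infty]$, the smaller of our two bounds is optimal up to logarithms over all step sizes and epoch lengths. The main step is a square-root cancellation among the signed energy errors of velocity Verlet, proved by phase mixing and an integration by parts on path space.
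\end{abstract}

\section{Introduction}

Let $U:\R^d\to\R$ satisfy $mI\preceq\nabla^2U\preceq LI$, and put $\kappa=L/m$. With friction $2\sqrt m$, kinetic Langevin dynamics relaxes to $\mu\propto e^{-U(x)-|v|^2/2}$ in a time of order $m^{-1/2}$ \cite{CLW,Lu}. A Metropolis-adjusted discretization reverses the velocity at each rejection. Its gradient cost is therefore governed by the largest step size at which it can run for that long without being turned around.

Bou-Rabee \cite{BR} proved the first accelerated bound for such a chain. His proof adds up the absolute values of the trapezoidal errors of velocity Verlet, and for this it needs a Lipschitz Hessian. He asked whether the signed errors cancel, whether the Hessian assumption is needed, and what the true dependence on $d$ is. We prove the cancellation and determine the resulting cost from a warm start, up to logarithms, for all $d\ge\kappa^{1/4}$.

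\subsection{The sampler and the main result}

The chain is that of \cite{BR}, unchanged. It runs OBABO with step size $h$ in epochs of $E$ steps. An exponential threshold is drawn at the start of each epoch, and the energy error of every accepted move is subtracted from it, following Neal \cite{Neal}.

Let $l_H$ and $l$ be $m^{-3/2}$ times the Lipschitz constants of $\nabla^2U$ in the operator norm and the Frobenius norm, so that $l_H\le l\le\sqrt d\,l_H$. From a warm start, and up to logarithms, the cost is at most
\[
\sqrt{\kappa d}+\sqrt{l_H}\,d^{3/4}\quad\text{by \cite{BR},}\qquad\qquad(\sqrt\kappa+\sqrt l\,)\,d^{1/4}\quad\text{by Oberd\"orster \cite{Ob}.}
\]
Both bounds are infinite when the Hessian is merely bounded. Theorem~\ref{thm:main} replaces them by
\begin{equation}\label{eq:W}
\cW=\sqrt\kappa\,d^{1/4}+\min\Big\{\kappa^{2/3}d^{1/3}+\kappa^{7/10}d^{1/5},\ \ l^{2/5}d^{1/5}+\kappa^{3/14}l^{2/7}d^{1/7}\Big\},
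\end{equation}
where $l=\infty$ is allowed. If $A=\sqrt\kappa\,d^{1/4}$ and $B=\sqrt l\,d^{1/4}$ are the two terms of \cite{Ob}, then $\cW\le A+B^{4/5}+A^{3/7}B^{4/7}$. So $\cW$ never exceeds a constant times the earlier bounds, and it is smaller by a power as soon as $B$ dominates. Under the assumption of \cite{BR}, the term $\sqrt{l_H}\,d^{3/4}$ becomes $(l_Hd)^{2/5}+\kappa^{3/14}(l_Hd)^{2/7}$.

Theorem~\ref{thm:lower} is the lower bound $\min\{\cW,d\sqrt\kappa\}$, for every step size and epoch length. It matches \eqref{eq:W} for all $l$ when $d\ge\kappa^{1/4}$. In that range the cost under Hessian bounds alone is $\tilde\Theta(\kappa^{2/3}d^{1/3})$. For $l=0$ it gives $\tilde\Theta(\sqrt\kappa\,d^{1/4})$ in every dimension $d\ge2$, where the lower bound of \cite{BR} was $\sqrt\kappa\,d^{1/6}$.

\subsection{Ingredients of the proof}

We set $m=1$, so that an epoch has of order $1/h$ steps.

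\emph{(a) The energy error is a Laplacian.} Up to a telescoping term and a small remainder, the energy error of a step equals $h^2\cL\phi$, where $\cL$ is the Laplacian in $x$ weighted by $e^{-U}$ and $\phi$ is no larger than the trapezoidal error (Proposition~\ref{prop:rep}). The proof replaces the trapezoidal rule by Simpson's rule.

\emph{(b) Phase mixing.} A change of the velocity moves the position $i$ steps later by about $ih$ times as much. Integration by parts in the velocity then shows that gradients $\nabla_x\phi$, sampled along the chain, add up as if they were orthogonal over windows of limited length (Proposition~\ref{prop:phase}). Only a bound on $\nabla^2U$ is used.

\emph{(c) Integration by parts on path space.} We displace the path, within such a window, in the direction $\nabla_x\phi$. By (a), this writes the accumulated error as a forward martingale, a backward martingale and a divergence, and (b) bounds all three (Proposition~\ref{prop:energy}).

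\emph{(d) Discrete $L^2$ hypocoercivity.} If the accumulated error is small with high probability, then an epoch contracts in $L^2(\mu)$ (Proposition~\ref{prop:hypo}). This step needs no regularity of the Hessian.

\emph{(e) Clocks.} For the lower bound we construct an observable of the stiff coordinates that advances by about $h$ on acceptance and changes sign on rejection. If it stays small, a soft coordinate cannot travel.

\subsection{The role of Hessian regularity}

The following heuristic explains the exponents. One trapezoidal error has size $\alpha=\min\{\kappa,lh\}h^2\sqrt d$. The triangle inequality requires $\alpha/h\le1$, which gives the term $\sqrt l\,d^{1/4}$ of \cite{Ob}. Uncorrelated errors would have total variance $\alpha^2/h$, which gives $\kappa^{2/3}d^{1/3}$ and $l^{2/5}d^{1/5}$. However, a stiff coordinate whose period is a multiple of $h$ revisits the same points, and the noise needs $\kappa^{3/2}h^2$ periods to move them by $h$. This resonance adds the variance $\alpha^2h\kappa^{3/2}$ and gives the two remaining terms in the minimum.

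\subsection{Relation to the literature}

\emph{Metropolis-adjusted kinetic samplers.} The closest works are \cite{BR,Ob}; the second uses the one-step estimates of Chen, Gatmiry and Jiang \cite{CGJ}. Their dependence on the warmness is better than ours (Section~\ref{sec:disc}). For randomized HMC, Bou-Rabee \cite{BRb} proved the analogue of the bound of \cite{BR}, and a lower bound $\kappa^{2/3}$ without Hessian regularity. We know of no earlier upper bound sublinear in $\kappa$ for adjusted OBABO under Hessian bounds alone.

\emph{Other samplers.} Exact simulation of the diffusion costs $\tilde O(\kappa^{2/3}d^{1/3})$ on the same class \cite{CCRZ}. Proximal event-driven methods cost $\tilde O(\sqrt\kappa\,d^{1/4})$ from a warm start \cite{CCLZ,YGC}, and subpolynomially many queries in $d$ suffice when $\kappa\le2$ \cite{OAI}. Our results concern one standard chain and not the oracle complexity of the class. Theorem~\ref{thm:lower} shows that this chain cannot match the proximal methods.

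\emph{Techniques.} Modified energies built from points of the numerical trajectory go back to Skeel and Hardy \cite{SH}. Ingredient (b) is a discrete, dimension-free relative of velocity averaging \cite{GLPS}. We use forward and backward martingales as in \cite{KV,LZ}, and derive tails from an integration by parts as in \cite{Cha}. Ingredient (d) follows the strategy of \cite{DMS,CLW}. The comparison of one step with the reversible diffusion is from \cite{Chewi}, and the concentration of $|\nabla U|$ from \cite{LST20}. Cosine perturbations of Gaussians appear in the lower bounds of \cite{Chewi,LST21}, and a soft coordinate blocked by stiff ones in \cite{WSC,BR,BRb}.

\subsection{Organization}

Section~\ref{sec:set} states the results. Sections~\ref{sec:one}, \ref{sec:path} and~\ref{sec:hypo} contain (a), then (b) and (c), then (d). Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, Section~\ref{sec:disc} lists what remains open, and Appendix~\ref{app} proves Theorem~\ref{thm:lower}.

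\section{Setting and main results}\label{sec:set}

\subsection{Notation and assumptions}

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, so for matrices it is the Frobenius norm. After rescaling space and time by $\sqrt m$, we may take $m=1$. For $l\in[0,\infty]$, let $\mathcal U(\kappa,d,l)$ be the set of $U\in C^2(\R^d)$ whose Hessian $U''$ satisfies
\[
I\preceq U''\preceq\kappa I,\qquad|U''(x)-U''(y)|\le l\,|x-y|.
\]
The second condition is void if $l=\infty$. Put $g=\nabla U$, $H(x,v)=U(x)+\frac12|v|^2$, $\mu\propto e^{-H}$, and
\[
\bar h=h\sqrt\kappa,\qquad\beta=\kappa h^2\sqrt d,\qquad\alpha=\min\{\kappa,lh\}\,h^2\sqrt d\le\beta.
\]
The letters $c,C$ denote positive absolute constants that may change from line to line.

\subsection{OBABO and the adjusted chain}

Velocity Verlet with step $s$ is $\Phi_s(x,v)=(x_s,v_s)$, where
\[
x_s=x+sv-\tfrac{s^2}2g,\qquad v_s=v-\tfrac s2(g+g_s),\qquad g=g(x),\quad g_s=g(x_s).
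\]
It preserves Lebesgue measure, and $\Phi_s^{-1}=\Phi_{-s}=\sS\Phi_s\sS$ with $\sS(x,v)=(x,-v)$. Put $\Delta H_s=H\circ\Phi_s-H$. We write $\Phi$, $\Delta H$, $x_\pm$, $g_\pm$ for $\Phi_h$, $\Delta H_h$, $x_{\pm h}$, $g_{\pm h}$. By \cite[Lemma~2.1]{BR},
\begin{equation}\label{eq:tau}
\Delta H=G(x_+)-G(x)+\tau,\qquad G=\tfrac{h^2}8|g|^2,\qquad\tau=U(x_+)-U(x)-\tfrac12(g+g_+)\cdot(x_+-x).
\end{equation}
A \emph{half-step} replaces $v$ by $e^{-h}v+(1-e^{-2h})^{1/2}\xi$, with a new standard Gaussian $\xi$. The unadjusted chain passes from $Y_k$ to $Z_k$ and from $Z_k$ to $W_k$ by half-steps, and then sets $Y_{k+1}=\Phi(W_k)$. The states $Y_k,Z_k,W_k$ have a common position $X_k$. Let $K$ be the kernel of $(Z_k)$, and put $S_k=\sum_{j<k}\Delta H(W_j)$.

\begin{definition}[{\cite[Definition~2.2]{BR}}]
An epoch of the adjusted chain starts by drawing $\ell\sim\mathrm{Exp}(1)$. It then makes $E$ steps of the chain above, with one change. If $\ell>\Delta H(W_k)$, then $Y_{k+1}=\Phi(W_k)$ and $\ell$ is replaced by $\ell-\Delta H(W_k)$. Otherwise $Y_{k+1}=\sS(W_k)$ and $\ell$ is kept. The kernel from $Z_0$ to $Z_E$ is denoted by $P$.
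\end{definition}

A step costs one gradient evaluation, and $E=1$ is the rule with a fresh uniform at every step. Every stage preserves $\mu\otimes\mathrm{Exp}(1)$ \cite[Lemma~2.3]{BR}. If $\ell>\max_{k\le E}S_k$, where $S_k$ is computed along the unadjusted chain with the same noises, then the two chains agree throughout the epoch \cite[Proposition~5.1]{BR}.

\subsection{Main results}

\begin{mainthm}[Mixing of the adjusted chain]\label{thm:main}
There are absolute constants $C_0$ and $t_0$ with the following property. Let $U\in\mathcal U(\kappa,d,l)$ with $l\in[0,\infty]$, let $\varepsilon\in(0,1)$, and let $\|\mathrm d\nu/\mathrm d\mu\|_{L^2(\mu)}\le M_2$. With $\cW$ as in \eqref{eq:W}, put
\[
\Lambda=\log(8\kappa dM_2/\varepsilon),\qquad h=\Lambda^{-C_0}\cW^{-1},\qquad E=\lceil t_0/h\rceil,\qquad N=\lceil\log_2(2M_2/\varepsilon)\rceil.
\]
Then $\TV(\nu P^N,\mu)\le\varepsilon$. The number of gradient evaluations is $NE+1\le C\Lambda^{C_0+1}\cW$.
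\end{mainthm}

\begin{mainthm}[Sharpness]\label{thm:lower}
There is an absolute constant $C_1$ with the following property. For all $\kappa\ge4$, $d\ge2$, $l\in[0,\infty]$ and $h>0$, there is $U\in\mathcal U(\kappa,d,l)$ such that, for every $E\ge1$, the adjusted chain started from $\mu(\,\cdot\mid x^1\le0)$ satisfies $\TV(\mathrm{Law}(Z_n),\mu)>\frac14$ whenever
\[
n\le\min\{\cW,\,d\sqrt\kappa\}\,\big/\log^{C_1}(\kappa d).
\]
\end{mainthm}

Here $x^1$ is the first coordinate, so the initial density is at most $2$. If $d\ge\kappa^{1/4}$, then $\cW\le3d\sqrt\kappa$, and the two theorems match.

\section{Estimates for one step}\label{sec:one}

In Sections~\ref{sec:one} to~\ref{sec:hypo} we assume that $\beta$ is smaller than a small absolute constant. We also assume that $U$ is smooth, with bounded derivatives of every order $\ge2$. These qualitative bounds enter no estimate and are removed in Section~\ref{sec:proof}.

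\subsection{Moment bounds and smoothing}

For a random tensor $F$, write $F\prec a$ or $F=O_\prec(a)$ if
\[
\|F\|_{L^q}\le\big(Cq\log(1/h)\big)^Ca\qquad\text{for all }q\ge2.
\]
Functions on phase space are random variables under $\mu$. The relation $\prec$ is compatible with products, integrals, conditional expectations and maxima of $h^{-C}$ terms, and it absorbs powers of $\log(1/h)$. Let $\cB^k(a)$ consist of the $F$ with $\nabla_v^jF\prec a$ for $0\le j\le k$.

Let $\Pi$ be the expectation over $v$, and let $\nabla_v^*=v\cdot{}-\operatorname{div}_v$ and $\nabla_x^*=g\cdot{}-\operatorname{div}_x$ be the adjoints of the gradients in $L^2(\mu)$. Put $\cN=\nabla_v^*\nabla_v$, $\cL=\nabla_x^*\nabla_x$, $\sO_t=e^{-t\cN}$ and $\sT_s=e^{-s\cL}$, acting componentwise. A half-step has kernel $\sO_h$, and we write $\sO=\sO_{2h}$.

We use three standard Gaussian facts for Hilbert-valued functions. Their constants are independent of the dimension and polynomial in $q$; see \cite{Pis} and \cite[Sections~1.4 and~1.5]{Nua}.
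\begin{itemize}
\item[(G1)] If $F\prec a$, then $\nabla_v\sO_tF\prec e^{-t}(1+t^{-1/2})a$ and $\sO_t\nabla_v^*F\prec(1+t^{-1/2})a$.
\item[(G2)] If $\nabla_vF\prec a$, then $F-\Pi F\prec a$ and $F-\sO_tF\prec\sqrt t\,a$. Also $F(z')-\sO_tF(z)\prec\sqrt t\,a$ when $z'\sim\sO_t(z,\cdot)$.
\item[(G3)] (Meyer's inequalities and hypercontractivity.) The operator $\nabla_v^*$ maps $\cB^{k+1}(a)$ to $\cB^k(a)$. For $j\ge1$, $(\cN+j)^{-1}$ maps $\cB^k(a)$ to $\cB^{k+2}(a)$. The projection on a fixed Hermite degree preserves $\cB^k(a)$.
\end{itemize}

\begin{lemma}[Smoothing in position]\label{lem:smooth}
Let $F\prec a$, $0<s\le1/\kappa$, and let $\mathcal D$ be $\nabla_x$ or $\nabla_x^*$. Then $\nabla_x\sT_sF\prec a/\sqrt s$ and $\sT_s\mathcal DF\prec a/\sqrt s$. If also $\sT_uF\prec ah/\sqrt u$ for all $u\le1/\kappa$, then $\sT_s\mathcal DF\prec ah/s$. The same statements hold for the classes $\cB^k$.
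\end{lemma}

\begin{proof}
Since $U$ is convex, Bismut's formula \cite{Bis} and H\"older's inequality give $|\nabla_x\sT_sF|\le C(p'/s)^{1/2}(\sT_s|F|^p)^{1/p}$ for scalar $F$ and conjugate exponents $p,p'$. So $\nabla_x\sT_s$ has norm at most $C(p'/s)^{1/2}$ on $L^p$. The bound extends to tensors by Gaussian randomization, and to $\sT_s\nabla_x^*$ by duality.

The semigroup $\vec\sT_s=e^{-s(\cL+U'')}$ on vector fields is an $L^q$ contraction. It satisfies $\nabla_x\sT_s=\vec\sT_s\nabla_x$ and $\sT_s\nabla_x^*=\nabla_x^*\vec\sT_s$. By Duhamel's formula,
\[
\sT_s\nabla_xF=\nabla_x\sT_sF+\int_0^s\sT_{s-u}U''\nabla_x\sT_uF\dd u,\qquad\vec\sT_sF=\sT_sF-\int_0^s\vec\sT_{s-u}U''\sT_uF\dd u.
\]
The first identity gives $\sT_s\nabla_xF\prec a/\sqrt s$. Under the extra hypothesis, $\nabla_x\sT_uF\prec a\min\{u^{-1/2},h/u\}$, so it gives $\sT_s\nabla_xF\prec ah/s$. The second identity then gives $\vec\sT_sF\prec ah/\sqrt s$, and we use $\sT_s\nabla_x^*=\sT_{s/2}\nabla_x^*\vec\sT_{s/2}$. All these operators commute with $\nabla_v$.
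\end{proof}

\subsection{The size of the energy error}

\begin{lemma}\label{lem:conc}
(i) $g\prec\sqrt{\kappa d}$, and each of $|g|^2$ and $\Delta U$ equals a constant plus $O_\prec(\kappa\sqrt d)$.

(ii) $\E_\mu e^{c|\Delta H_s|/\beta}\le C$ for $|s|\le h$. Consequently $F\prec a$ implies $F\circ\Phi_s\prec a$.
\end{lemma}

\begin{proof}
(i) From $U(x-y)\le U(x)-y\cdot g+\frac\kappa2|y|^2$ we get $\E e^{y\cdot g}\le e^{\kappa|y|^2/2}$, hence $\E e^{|g|^2/(4\kappa)}\le2^{d/2}$. By the Brascamp--Lieb inequality \cite{BL}, $\operatorname{Var}F(g)\le\kappa\E|\nabla F(g)|^2$. So the law of $g$ satisfies a Poincar\'e inequality with constant $\kappa$, and $|g|-\E|g|\prec\sqrt\kappa$. The change of variables $x\mapsto x+tg(x)$ with $t=\pm1/(2\kappa\sqrt d)$ gives
\[
\E\exp\big(-t(|g|^2-\Delta U)-\tfrac\kappa2t^2|g|^2-t^2\kappa^2d\big)\le1.
\]
By the Cauchy--Schwarz inequality, $|g|^2-\Delta U\prec\kappa\sqrt d$.

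(ii) Let $\xi_u$ be the stationary solution of $\mathrm d\xi_u=-g(\xi_u)\dd u+\sqrt2\dd B_u$, and put $t=s^2/2$. The pair $(\xi_0,\xi_t)$ has a symmetric density $p$. Freezing the drift at $\xi_0$ produces the density $\hat p$ of $(x,x_s)$ under $\mu$. With $r=\hat p/p$, we have $e^{\Delta H_s}=\hat p(x,x_s)/\hat p(x_s,x)=r(x,x_s)/r(x_s,x)$. By Girsanov's theorem, $r$ is a conditional expectation of $e^{M-\langle M\rangle/2}$ for a martingale with
\[
\langle M\rangle=\tfrac12\int_0^t|g(\xi_u)-g(\xi_0)|^2\dd u\le\frac{C\beta^2}d\Big(\frac{|g(\xi_0)|^2}\kappa+\frac{\sup_{u\le t}|B_u|^2}{h^2}\Big).
\]
Jensen's inequality gives $\E e^{c\langle M\rangle/\beta^2}\le C$, and then $\E_pr^{\pm c/\beta}\le C$. The claim follows by the Cauchy--Schwarz inequality. Finally, $\E|F\circ\Phi_s|^q=\E[|F|^qe^{-\Delta H_{-s}}]$.
\end{proof}

\begin{lemma}\label{lem:grad}
The following bounds hold.
\begin{itemize}
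\item[(i)] $\tau,\ \nabla_v\tau,\ h\nabla_x\tau\prec\alpha$.
\item[(ii)] $\nabla G\prec\sqrt\kappa\,\beta$, and $\nabla G(x_+)-\nabla G(x)\prec\kappa h\beta+\sqrt\kappa\,\alpha+\alpha^2/h$.
\item[(iii)] For $0<s\le h$, $U''(x_s)-U''(x)\prec\alpha/h^2$. Moreover $\sz_s=\operatorname{tr}(U''(x)U''(x_s))$ satisfies $\sz_s-\Pi\sz_s\prec\kappa\alpha/h^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\dot x_s=v-sg$. Since $x_t-x\prec h\sqrt d$, we have $\dot x_s=v_t+(t-s)g_t+O_\prec(\beta)$ for $s,t\in[0,h]$. We first show that, for $r,r',s\in[0,h]$,
\begin{equation}\label{eq:osc}
(U''(x_r)-U''(x_{r'}))\dot x_s\prec\alpha/h^2,\qquad(U''(x_+)-U''(x))g\prec(\sqrt\kappa+\alpha/h)\,\alpha/h^2.
\end{equation}
This is immediate if $\alpha=\beta$, so let $\alpha=lh^3\sqrt d$. The tensor $A=\nabla^3U(x)$ satisfies $|A[y]|\le l|y|$ and $|A|\le l\sqrt d$. If the vector $y$ and the matrix $M$ depend only on $x$, Gaussian moment bounds give $A[v,y]\prec l|y|$ and $A[v,Mv]\prec l\sqrt d\,\|M\|_{\rm op}$. By Lemma~\ref{lem:conc}(ii) the same holds at $(x_t,v_t)$. Hence $\nabla^3U(x_t)[\dot x_t,\dot x_s]\prec l\sqrt d$, and integration in $t$ gives the first bound. That bound gives
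\[
g=g_t-U''(x_t)\big(tv_t+\tfrac{t^2}2g_t\big)+O_\prec(\alpha/h),
\]
because $x_t-x=tv_t+\frac{t^2}2g_t$. So $\nabla^3U(x_t)[\dot x_t,g]\prec l\sqrt d\,(\sqrt\kappa+\alpha/h)$, which gives the second bound.

(i) As a function of $(x,x_+)$, $\tau$ has the partial gradients $\frac12\int_0^h(U''(x_s)-U''(x_r))\dot x_s\dd s$ with $r=0$ and $r=h$. So \eqref{eq:osc} bounds $\nabla_v\tau$ and $\nabla_x\tau$. With $\bar\tau=\Pi\tau$, (G2) gives $\tau-\bar\tau(x)\prec\alpha$. Since $\tau\circ\sS\circ\Phi=-\tau$, also $\tau+\bar\tau(x_+)\prec\alpha$. Finally,
\[
\bar\tau(x_+)-\bar\tau(x)=\int_0^h\nabla\bar\tau(x_s)\cdot(v_s+O_\prec(\beta))\dd s\prec\alpha.
\]
These three bounds give $\tau\prec\alpha$.

(ii) This follows from $\nabla G=\frac{h^2}4U''g$ and \eqref{eq:osc}.

(iii) The first claim is clear. If $\alpha=lh^3\sqrt d$, then $|\nabla_v\sz_s|\le hl\kappa\sqrt d$, and (G2) applies. If $\alpha=\beta$, put $\sy=U''(x)\big(g(x_s)-g(x_s)|_{v=0}\big)/s\in\cB^1(\kappa^2\sqrt d)$. Then $\sz_s=v\cdot\sy-\nabla_v^*\sy$ and $|\nabla_v(v\cdot\sy)|\le2\kappa^2|v|$, and (G2) and (G3) apply.
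\end{proof}

\subsection{The energy error as a Laplacian}

\begin{proposition}\label{prop:rep}
There are functions $\Theta$, $\phi$ and $e$ such that
\[
\tau=\Theta-\Theta\circ\Phi+h^2\cL\phi+e,
\]
with $\Theta\in\cB^1(\beta)$, with $\phi$ and $h\nabla_x\phi$ in $\cB^1(\alpha)$, and with $e\prec\bar h^2\alpha+h^2\beta$.
\end{proposition}

\begin{proof}
\emph{Simpson's rule.} Put $Q=(g_+-g)\cdot(x_+-x)+h^2g\cdot g_+$, so that $Q\circ\sS\circ\Phi=Q$. Let $\odd$ denote the odd part in $v$, and put $\tilde\tau=\odd[\tau+Q/6]$. Then $\tau-\tilde\tau=\Theta-\Theta\circ\Phi$ for $\Theta=(\frac12\tau+\frac1{12}Q)\circ\sS$. Direct differentiation gives $\nabla_vQ,\ h\nabla_xQ\prec\beta$. Also
\[
\Pi Q=h^2\,\Pi\big[\Delta U(x_+)+\tfrac34|g|^2+\tfrac14|g_+|^2-\tfrac14|g_+-g|^2\big],
\]
which is a constant plus $O_\prec(\beta)$ by Lemma~\ref{lem:conc}. After subtracting a constant, $\Theta\in\cB^1(\beta)$. With $f=U(x_+)$, expansion gives
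\begin{align}
\tilde\tau&=\odd\big[f-\tfrac13h\,\partial_sU(x_s)|_{s=h}\big]-\tfrac23hv\cdot g\label{eq:simp1}\\
&=\odd\big[(1-\tfrac13\cN)f+\tfrac h3\nabla_x^*\nabla_vf-\tfrac{h^4}6\sz_h\big]-\tfrac23hv\cdot g.\label{eq:simp2}
\end{align}
We claim that $\tilde\tau=\hat\tau+O_\prec(\bar h^2\alpha)$, where
\begin{equation}\label{eq:claim}
\sT_s\hat\tau\in\cB^1\big(\alpha\min\{h/\sqrt s,\,h^2/s\}\big)\qquad\text{for }0<s\le1/\kappa.
\end{equation}
By Lemma~\ref{lem:smooth}, \eqref{eq:claim} holds for $h\mathcal DF$ whenever $F\in\cB^1(\alpha)$ and $\sT_sF\in\cB^1(\alpha h/\sqrt s)$. Note that $\bar h^2\le h/\sqrt s$ in this range.

\emph{Hermite degrees at least three.} Let $f_j$ be the component of $f$ of Hermite degree $j$ in $v$. By Lemma~\ref{lem:grad}(iii), $\nabla_v^2\sum_{j\ge3}f_j=h^2(1-\Pi)U''(x_+)\prec\alpha$. By (G2) and (G3), the sums
\[
A=f_3+f_5+\cdots,\qquad B=f_4+f_6+\cdots,\qquad A'=f_5+f_7+\cdots
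\]
therefore lie in $\cB^2(\alpha)$. The chain rule gives $\nabla_vf=h\nabla_xf+\frac{h^2}2U''\nabla_vf$, hence
\begin{equation}\label{eq:chain}
\nabla_vB=h\nabla_xA+\tfrac{h^2}2U''\nabla_vB,\qquad\nabla_vA'=h\nabla_xB+\tfrac{h^2}2U''\nabla_vA'.
\end{equation}
The part of \eqref{eq:simp2} of degree at least three is $(1-\frac13\cN)A'+\frac h3\nabla_x^*\nabla_vB+O_\prec(\bar h^2\alpha)$, again by Lemma~\ref{lem:grad}(iii). The middle term satisfies \eqref{eq:claim} by the first identity in \eqref{eq:chain}.

For the first term, put $m_0=(\cN+1)^{-1}-\frac13$, $m_1=(\cN+1)^{-1}((\cN+2)^{-1}-\frac13)$ and $F_1=m_0B\in\cB^2(\alpha)$. By \eqref{eq:chain} and (G3),
\begin{align*}
(1-\tfrac13\cN)A'&=\nabla_v^*m_0\nabla_vA'=\nabla_v^*(h\nabla_xF_1)+O_\prec(\bar h^2\alpha),\\
F_1&=\nabla_v^*m_1\nabla_vB=\nabla_v^*(h\nabla_xm_1A)+\tfrac{h^2}2\nabla_v^*m_1U''\nabla_vB.
\end{align*}
Here $m_1A\in\cB^4(\alpha)$, and the last term is in $\cB^2(\bar h^2\alpha)$. So $\sT_sF_1\in\cB^2(\alpha h/\sqrt s)$, and $\nabla_v^*(h\nabla_xF_1)$ satisfies \eqref{eq:claim} by Lemma~\ref{lem:smooth} and (G3).

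\emph{Hermite degree one.} Put $\sM_tF(x)=\Pi[F(x_{\sqrt{2t}})]$ and $t_*=h^2/2$. Differentiation gives
\begin{equation}\label{eq:Mt}
\partial_t\sM_tF=-\nabla_x^*\sM_t\nabla F+t\,U''\!:\!\sM_t\nabla^2F,
\end{equation}
where the colon contracts two indices. Gaussian integration by parts, Bessel's inequality and Lemma~\ref{lem:grad}(iii) give, for $t\le t_*$,
\[
\sM_t\nabla^3U\prec t^{-1/2}\alpha/h^2,\qquad U''\!:\!\sM_t\nabla^{2+j}U\prec t^{-j/2}\kappa\alpha/h^2\quad(j=1,2).
\]
The degree-one part of $U(x_s)$ is $sv\cdot\sM_{s^2/2}g$. So by \eqref{eq:simp1} and \eqref{eq:Mt}, that of $\tilde\tau$ is
\[
\tfrac23hv\cdot\int_0^{t_*}\big(\partial_t\sM_tg-\partial_t\sM_tg|_{t=t_*}\big)\dd t=\tfrac23h\nabla_x^*(F_2v)+O_\prec(\bar h^2\alpha),
\]
where $F_2=\int_0^{t_*}(\sM_{t_*}-\sM_t)U''\dd t\prec\alpha$. A second use of \eqref{eq:Mt} gives
\[
F_2=\int_0^{t_*}t\,\partial_t\sM_tU''\dd t=-\nabla_x^*\int_0^{t_*}t\,\sM_t\nabla^3U\dd t+O_\prec(\bar h^2\alpha).
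\]
The last integral is $\prec h\alpha$, so $\sT_sF_2\prec\alpha h/\sqrt s$. This proves the claim.

\emph{Conclusion.} Put $\phi=h^{-2}\int_{h^6}^{1/\kappa}\sT_s\hat\tau\dd s$. By \eqref{eq:claim} and Lemma~\ref{lem:smooth}, $\phi$ and $h\nabla_x\phi$ are in $\cB^1(\alpha)$. Moreover
\[
e=\tilde\tau-h^2\cL\phi=(1-\sT_{h^6})\tilde\tau+\sT_{h^6}(\tilde\tau-\hat\tau)+\sT_{1/\kappa}\hat\tau.
\]
The first term equals $\int_0^{h^6}\sT_s\nabla_x^*\nabla_x\tilde\tau\dd s\prec h^2\beta$, and the other two are $\prec\bar h^2\alpha$.
\end{proof}

\section{Cancellation of the energy errors along an epoch}\label{sec:path}

Let $\PP$ be the law of the unadjusted chain with $Y_0\sim\mu$. Fix $t_0\ge1$ and $\delta\in(0,\frac14)$; in this section the constants in $\prec$ may depend on them. For a small absolute constant $c$, put
\[
n=\big\lfloor\min\{h^{-1/3},\,c/\bar h\}\big\rfloor\ge2,\qquad\eta=\frac\alpha{hn^{3/2}},\qquad\text{so that}\qquad\eta^2\asymp\alpha^2\big(h^{-1}+h\kappa^{3/2}\big).
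\]

\begin{proposition}[Accumulated energy error]\label{prop:energy}
If $\eta\le1$ and $E\le2t_0/h$, then for all $q\ge2$,
\[
\PP\Big(\max_{k\le E}|S_k|>\delta\Big)\le E\,\Big[\big(Cq\log(1/h)\big)^C(\eta+\beta)\Big]^q,
\]
where $C$ depends only on $t_0$ and $\delta$.
\end{proposition}

We assume $\eta\le1$ from now on. We will use $n^3h\le1$, $n\bar h\le c$, $n\alpha\le1$, $\alpha^2/h\le\eta^2$ and $\bar h^2\alpha/h\le\eta$. By Lemma~\ref{lem:grad}(ii),
\begin{equation}\label{eq:G}
\nabla G\prec\frac1{hn},\qquad\nabla G(x_+)-\nabla G(x)\prec\frac1{hn^2}.
\end{equation}

\subsection{Time reversal and martingales}

The map $\Phi$ sends $e^{-\Delta H}\mu$ to $\mu$, and half-steps are reversible. Induction on $k$ gives the following fact.
\begin{itemize}
\item[(R)] Under $e^{-S_k}\PP$, each of $Y_k,Z_k,W_k$ has law $\mu$. The path traced backwards from any of them, with velocities reversed, is an unadjusted chain.
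\end{itemize}
Fix $N\le2t_0/h$ and put $\cG=\{\max_{k\le N}|S_k|\le1\}$. For a function $F$ of the path, $F\prec a$ will mean $F1_{\cG}\prec a$. By (R), a bound $F\prec a$ under $\mu$ carries over to $F(Y_k)$, $F(Z_k)$ and $F(W_k)$.

Suppose that $D_k$ depends on $r$ consecutive steps starting at time $k$, has mean zero given its first state, and is $\prec a$ when that state has law $\mu$. Then a sum of $m$ consecutive $D_k$ is $\prec\sqrt{mr}\,a$. To see this, multiply $D_k$ by the indicator of $\max_{j\le k}|S_j|\le1$, split $k$ into residue classes modulo $r$, and use (R) and Burkholder's inequality. The same holds for backward martingale differences, by applying the argument to $e^{-S_N}\PP$.

\begin{lemma}\label{lem:O}
Let $k$ run over an interval in $[0,N)$.
\begin{itemize}
\item[(i)] If $\nabla_vF\prec a$ or $F\prec a\sqrt h$, then $\sum_k(F(W_k)-F(Y_k))\prec a$.
\item[(ii)] If $F=\nabla_v^*\sy$ with $\sy\prec a$ and $F\prec a/\sqrt h$, then $\sum_kF(W_k)\prec a/h$.
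\end{itemize}
\end{lemma}

\begin{proof}
(i) The summand is $[F(W_k)-\sO_hF(Z_k)]-[F(Y_k)-\sO_hF(Z_k)]$. These are a forward and a backward martingale difference, each $\prec a\sqrt h$.

(ii) Put $u=\sum_{i\ge1}\sO^iF$, so that $\nabla_vu\prec a/h$ by (G1). With $u'=u+F$ we have $(1-\sO)u'=F$, and so
\[
F(W_k)+F(Y_k)=[u'(W_k)-\sO u'(Y_k)]+[u'(Y_k)-\sO u'(W_k)].
\]
The brackets are a forward and a backward martingale difference, each $\prec a/\sqrt h$. Now add (i).
\end{proof}

\subsection{Phase mixing}

For a finitely supported sequence of vectors $w=(w_k)_{k\in\mathbb Z}$, define the norm
\[
[w]^2=\max_{1\le m\le n}\frac1m\sum_j|w_{j+1}+\dots+w_{j+m}|^2.
\]
If a scalar sequence $b$ is supported in $[-2n,2n]$ and has total variation $|b|_{BV}$, then
\begin{equation}\label{eq:conv}
\|b*w\|_{\ell^2}\le C\sqrt n\,|b|_{BV}[w],\qquad|\langle b*w,w'\rangle|\le C\log n\,|b|_{BV}[w][w'].
\end{equation}
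Indeed, $|\hat b(\theta)|\le C|b|_{BV}\min\{n,1/|\theta|\}$ and $\int_{|\theta|\le\pi/m}|\hat w|^2\le C[w]^2/m$ for $m\le n$. Sum over dyadic $m$.

Put $\rho=e^{-2h}$ and $\sigma=(1-\rho^2)^{1/2}$. The velocities of $W_k$ and $Y_k$ are
\begin{equation}\label{eq:vel}
v_k^+=\frac{X_{k+1}-X_k}h+\frac h2g(X_k),\qquad v_k^-=\frac{X_k-X_{k-1}}h-\frac h2g(X_k),
\end{equation}
and the noises $\xi_k=(v_k^+-\rho v_k^-)/\sigma$ are independent standard Gaussians.

\begin{proposition}[Phase mixing]\label{prop:phase}
Let $\phi,\ \nabla_v\phi,\ h\nabla_x\phi\prec a$. Let $I\subset[0,N)$ be an interval, and put $w_k=\nabla_x\phi(W_k)1_I(k)$. Then $[w]\prec ah^{-3/2}$.
\end{proposition}

\begin{proof}
\emph{Decomposition in the velocity.} Write $\phi$ as the sum of $\sO_1\phi$, of $(\sO_{4^{-i}}-\sO_{4^{1-i}})\phi$ for $1\le i\le i_0$, and of the remainder $(1-\sO_{4^{-i_0}})\phi$, where $4^{-i_0}\asymp h^2$. The $x$-gradient $\sy$ of the remainder satisfies $\sy\prec a/h$ and $\sO\sy\prec a/\sqrt h$, by (G1) and (G2). As $\sy(W_k)-\sO\sy(Y_k)$ is a martingale difference, a sum of $m\le n$ consecutive $\sy(W_k)$ is $\prec\sqrt m\,a/h$. This proves the bound for the remainder.

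There are $O(\log(1/h))$ other pieces. By (G1) to (G3), it thus suffices to treat a function $\phi$ which satisfies the hypotheses and also, for some $i\ge0$,
\begin{equation}\label{eq:piece}
\phi\prec2^{-i}a,\qquad h\nabla_v^*\nabla_x\phi\prec2^ia.
\end{equation}

\emph{Jacobi fields.} Let $\partial_j$ be the gradient in $v_j^+$, with $X_j$ and the later noises fixed, and let $J_{k,j}$ be the corresponding Jacobian of $X_k$. With $t_b=h(1-\rho^b)/(1-\rho)$, \eqref{eq:vel} gives
\begin{equation}\label{eq:jac}
t_{k-j}I=J_{k,j}+\frac{(1+\rho)h}2\sum_{j<r<k}t_{k-r}\,U''(X_r)J_{r,j}.
\end{equation}
We extend these definitions to $j<0$ by setting $X_r=X_0$ for $r<0$. Since $n\bar h\le c$, induction gives the following bounds in operator norm, for $0\le k-j\le n$: $J_{k,j}$ is at most $2h(k-j)$, and its first differences in $j$ and in $k$ are at most $Ch$. In particular the Jacobian of $v_k^+$ is bounded.

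Fix $m\le n$ and put $c_b=(1-b/m)_+/t_b$ for $b\ge1$. By \eqref{eq:jac},
\begin{align}
\frac1m\sum_j|w_{j+1}+\dots+w_{j+m}|^2&=\sum_j|w_j|^2+2\sum_j\sum_{b\ge1}c_bt_b\,w_j\cdot w_{j+b}\notag\\
&=\sum_j|w_j|^2+2\sum_j\sum_{b\ge1}c_b\,w_{j+b}\cdot J_{j+b,j}w_j+\mathcal E,\label{eq:fejer}
\end{align}
where
\[
\mathcal E=(1+\rho)h\sum_r\sum_{b,b'\ge1}w_{r+b}\cdot U''(X_r)\,c_{b+b'}t_bJ_{r,r-b'}\,w_{r-b'}.
\]
The mixed difference of $c_{b+b'}t_bJ_{r,r-b'}$ in $(b,b')$ vanishes for $b+b'\ge m$. Its norm is at most $Ch$ for $b+b'=m-1$, and at most $Ch/(b+b')$ otherwise. These bounds are deterministic and sum to $Chm$. Summation by parts in $b$ and $b'$, and the Cauchy--Schwarz inequality in $r$, give
\[
|\mathcal E|\le Ch\kappa\cdot hm\cdot m[w]^2\le\tfrac12[w]^2.
\]
Also $\sum_j|w_j|^2\prec a^2/h^3$. It remains to show that the double sum in \eqref{eq:fejer} is $\prec a^2/h^3$. The proposition then follows by taking the maximum over $m$.

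\emph{Integration by parts in the velocity.} The last $n$ indices $j\in I$ contribute $O_\prec(n^2a^2/h^2)$, which is acceptable. For the other $j\in I$, put
\[
\mathcal Y_j=\omega\Big(\max_{b\le n}|S_{j+b}-S_j|\Big)\sum_bc_b\,\phi(W_{j+b}),\qquad\mathcal X_j=w_j\cdot\partial_j\mathcal Y_j,
\]
where $\omega$ is Lipschitz, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. We have $\sum_bc_b\le Ch^{-1}\log n$. On $\cG$ the cutoff is locally constant, so
\[
\sum_bc_b\,w_{j+b}\cdot J_{j+b,j}w_j=\mathcal X_j+O_\prec(a^2/h^2),
\]
where the error comes from $\nabla_v\phi$.

Suppose for a moment that $W_j\sim\mu$. On the support of the cutoff, (R) bounds the laws of the next $n$ states by $e^4\mu$. There $\partial_j(S_{j+b}-S_j)\prec1+n^2\alpha\le2n$, by \eqref{eq:G} and Lemma~\ref{lem:grad}(i). Hence
\[
\mathcal Y_j\prec2^{-i}a/h,\qquad\partial_j\mathcal Y_j\prec na/h,\qquad\mathcal X_j\prec na^2/h^2.
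\]
By the martingale bound and $n^3h\le1$,
\[
\sum_j\big(\mathcal X_j-\E[\mathcal X_j\mid W_j]\big)\prec\sqrt{n/h}\;na^2/h^2\le a^2/h^3.
\]
Let $\psi(W_j)=\E[\mathcal Y_j\mid W_j]$. Then $\E[\mathcal X_j\mid W_j]$ is the value at $W_j$ of
\[
\nabla_x\phi\cdot\nabla_v\psi=\psi\,\nabla_v^*\nabla_x\phi-\nabla_v^*(\psi\nabla_x\phi).
\]
The first term on the right is $\prec a^2/h^2$ by \eqref{eq:piece}, so its sum is $\prec a^2/h^3$. For the second, $\psi\nabla_x\phi\prec a^2/h^2$ and $\nabla_v^*(\psi\nabla_x\phi)\prec na^2/h^2$, with $n\le h^{-1/2}$. Its sum is $\prec a^2/h^3$ by Lemma~\ref{lem:O}(ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:energy}}

Take $\Theta$, $\phi$ and $e$ from Proposition~\ref{prop:rep}. Put $\Psi=h^2\nabla_x\phi\in\cB^1(h\alpha)$ and $\Psi_k=\Psi(W_k)1_{[0,N)}(k)$. By \eqref{eq:tau}, Lemma~\ref{lem:conc}(i) and Lemma~\ref{lem:O}(i),
\begin{equation}\label{eq:SN}
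S_N=\sum_{k<N}\nabla_x^*\Psi(W_k)+O_\prec(\eta+\beta).
\end{equation}
By Proposition~\ref{prop:phase}, for every $m\le N$,
\begin{equation}\label{eq:norms}
[\Psi]\prec\alpha\sqrt h,\qquad\big[\big(\nabla_x\tau(W_j)1_{[0,m)}(j)\big)_j\big]\prec\alpha h^{-3/2}.
\end{equation}

\emph{The path density.} The vector $(X_0,\dots,X_N)$ has density proportional to $e^{-\mathcal A}$, where $\mathcal A=H(W_0)+\frac12\sum_{0<j<N}|\xi_j|^2$. The backward noises $\xi_j^*=(v_j^--\rho v_j^+)/\sigma$ satisfy $|v_j^-|^2+|\xi_j|^2=|v_j^+|^2+|\xi_j^*|^2$. So for every $k<N$,
\[
\mathcal A=H(W_k)-S_k+\tfrac12\sum_{0<j\le k}|\xi_j^*|^2+\tfrac12\sum_{k<j<N}|\xi_j|^2.
\]
Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and put $\chi_b=\chi(b/n)$. Define vector fields on path space by
\[
D_k=\sum_j\chi_{j-k}\Psi_k\cdot\nabla_{X_j},\qquad D=\sum_{k<N}D_k.
\]
Since $\chi_0=\chi_1=1$, the field $D_k$ moves $W_k$ in the direction $(\Psi_k,\frac h2U''(X_k)\Psi_k)$. Therefore
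\[
D_kH(W_k)-\operatorname{div}D_k=\big(\nabla_x^*\Psi+\tfrac h2\nabla_v^*(U''\Psi)\big)(W_k).
\]
The second term is $\prec\bar h^2\alpha$ by (G3). Summing over $k$ and using \eqref{eq:SN},
\begin{equation}\label{eq:stein}
S_N=D\mathcal A-\operatorname{div}D+\sum_{k<N}D_kS_k-\sum_j\xi_j\cdot\zeta_j-\sum_j\xi_j^*\cdot\zeta_j^*+O_\prec(\eta+\beta),
\end{equation}
where $\zeta_j=\sum_{k<j}D_k\xi_j$ and $\zeta_j^*=\sum_{k\ge j}D_k\xi_j^*$.

\emph{The two martingales.} By \eqref{eq:vel}, $\sigma\zeta_j=(b*\Psi)_j+U''(X_j)(b'*\Psi)_j$, where
\[
b_i=1_{i\ge1}\,\frac{\chi_{i+1}-\chi_i-\rho(\chi_i-\chi_{i-1})}h,\qquad b_i'=1_{i\ge1}\,\frac{(1+\rho)h}2\chi_i.
\]
We have $|b|_{BV}+\kappa|b'|_{BV}\le C/(hn^2)$. So \eqref{eq:conv} and \eqref{eq:norms} give
\[
\|\zeta\|_{\ell^2}\prec h^{-1/2}\cdot\sqrt n\cdot\frac1{hn^2}\cdot\alpha\sqrt h=\eta.
\]
The vector $\zeta_j$ is determined by $X_0,\dots,X_j$, and $\xi_j$ is independent of these. The exponential martingale inequality gives $\PP(|\sum\xi_j\cdot\zeta_j|>y\eta,\ \|\zeta\|_{\ell^2}^2\le y\eta^2)\le2e^{-y/2}$. Hence $\sum\xi_j\cdot\zeta_j\prec\eta$. The vector $\zeta_j^*$ is determined by $X_j,\dots,X_N$, and the same argument under $e^{-S_N}\PP$ gives $\sum\xi_j^*\cdot\zeta_j^*\prec\eta$.

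\emph{Derivatives of the energy error.} We claim that
\begin{equation}\label{eq:DS}
\max_{m\le N}|DS_m|\prec\eta,\qquad\sum_{k<N}D_kS_k\prec\eta.
\end{equation}
By \eqref{eq:tau},
\[
D_kS_m=\big(\chi_{m-k}\nabla G(X_m)-\chi_{-k}\nabla G(X_0)\big)\cdot\Psi_k+\sum_{j<m}\big(\chi_{j-k}\nabla_x\tau(W_j)\cdot\Psi_k+\nabla_v\tau(W_j)\cdot D_kv_j^+\big).
\]
We have $D_kv_j^+\prec\alpha/n$, and it vanishes unless $|j-k|\le n+1$. So the terms with $\nabla_v\tau$ contribute $O_\prec(\alpha^2/h)$ to both quantities. So do the terms with $\nabla_x\tau$, by \eqref{eq:norms} and the second bound in \eqref{eq:conv}, applied to the kernels $\chi_i$ and $\chi_i1_{i<0}$. For fixed $m$, \eqref{eq:G} gives $\sum_k\chi_{m-k}\nabla G(X_m)\cdot\Psi_k\prec\alpha\le\eta$.

The only term left is $\langle\Psi,\gamma\rangle$, with $\gamma_k=\nabla G(X_k)1_{[0,N)}(k)$. Write the unit mass at $0$ as $\frac1n1_{[0,n)}$ plus the first difference of the sequence $(1-\frac{i+1}n)1_{[0,n)}(i)$. By \eqref{eq:conv}, \eqref{eq:G} and \eqref{eq:norms},
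\[
|\langle\Psi,\gamma\rangle|\le C[\Psi]\big(n^{-1/2}\|\gamma\|_{\ell^2}+n^{1/2}\|\gamma_{\cdot+1}-\gamma\|_{\ell^2}\big)\prec\alpha\sqrt h\,(hn)^{-3/2}=\eta.
\]
This proves \eqref{eq:DS}.

\emph{The tail bound.} By \eqref{eq:stein}, $S_N=D\mathcal A-\operatorname{div}D+\mathcal R$ with $\mathcal R\prec\eta+\beta$. Put
\[
F=\min\Big\{1,\ (2S_N/\delta-1)_+,\ \big(2-2\max_{m\le N}|S_m|\big)_+\Big\}.
\]
It vanishes outside $\cG\cap\{S_N\ge\delta/2\}$, and $|DF|\le\frac2\delta\max_m|DS_m|$. Integration by parts gives $\E[F^q(D\mathcal A-\operatorname{div}D)]=\E[D(F^q)]$. By H\"older's inequality and \eqref{eq:DS},
\[
\tfrac\delta2\E F^q\le\E[F^qS_N]=\E[F^{q-1}(qDF+F\mathcal R)]\le(\E F^q)^{1-1/q}\big(Cq\log(1/h)\big)^C(\eta+\beta).
\]
This bounds $\E F^q$, and the same argument applies with $-S_N$ in place of $S_N$.

Suppose that $N$ is the first time with $|S_N|>\delta$. Then either one of these two functions $F$ equals $1$, or $|\Delta H(W_{N-1})|>\frac14$ while $|S_{N-1}|\le\delta$. The latter event has probability at most $Ce^{-c/\beta}\le(Cq\beta)^q$, by (R) and Lemma~\ref{lem:conc}(ii). Sum over $N\le E$.\qed

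\section{Discrete $L^2$ hypocoercivity}\label{sec:hypo}

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$.

\begin{proposition}\label{prop:hypo}
There are absolute constants $t_0\ge1$ and $\delta\in(0,\frac14)$ with the following property. Let $\beta\le\delta^2$, $E=\lceil t_0/h\rceil$ and $\epsilon=\PP(\max_{k\le E}|S_k|>\delta)+e^{-\delta/\beta}$. If $|f|\le1$ and $\mu(f)=0$, then
\[
\|Pf\|\le\tfrac12\|f\|+Ch^{-C}\epsilon^c.
\]
\end{proposition}

\begin{proof}
Put $a=\|f\|$. We omit additive errors of size $Ch^{-C}\epsilon^c$. The displayed constants do not depend on $t_0$ or $\delta$.

\emph{Dissipation.} Let $\cG'=\{\max_{k\le E}|S_k|\le2\delta\}$. Let $\varrho$ be the density, with respect to $\mu$, of the law of $Y_k$, $Z_k$ or $W_k$ restricted to $\cG'$. By (R), $\varrho\le e^{2\delta}$. Also by (R), under $e^{-S_k}\PP$ all $|S_j-S_k|$ are at most $\delta$ with probability at least $1-2\epsilon$. So $\varrho\ge e^{-2\delta}$ up to an error $2\epsilon$ in $L^1$. Hence $\|(\varrho-1)\varphi\|\le C\delta\|\varphi\|$ for $|\varphi|\le1$.

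For $k<E$, put $\varphi_k^+(W_k)=\E[f(Z_E)\mid W_k]$ and $\varphi_k^-=\sO\varphi_k^+$. Let $p_k^+$ and $p_k^-$ be the densities of $W_k$ and $Y_k$ under the signed measure $f(Z_E)1_{\cG'}\PP$. They are bounded by $2$, they equal $\varrho\varphi_k^\pm$ up to omitted errors, and they have the same marginal $m_k=\Pi p_k^\pm$. All these functions have norm at most $Ca$. Define
\[
hd_k^2=\E\big(\varphi_k^+(W_k)-\varphi_k^-(Y_k)\big)^2,\qquad\Delta_k=d_k+d_{k+1}+\delta a.
\]
Orthogonality of martingale increments gives $h\sum_kd_k^2\le Ca^2$. Also
\[
hd_k^2\ge\tfrac12\big(\|\varphi_k^+\|^2-\|\sO\varphi_k^+\|^2\big)\ge h\|(1-\Pi)\varphi_k^+\|^2.
\]
Therefore
\begin{equation}\label{eq:diss}
\|\varphi_k^\pm-m_k\|+\|p_k^\pm-m_k\|\le C(d_k+\delta a),\qquad\frac1E\sum_k\Delta_k^2\le C(t_0^{-1}+\delta^2)a^2.
\end{equation}

\emph{Regularity at scale $h$.} Let $\cS$ be the set where $\bar h^2(|v|+h|g|)\le\delta$ and $|\Delta H_s|\le\delta$ for all $|s|\le h$. Under the first condition, $\Delta H_s$ is $h^{-C}$-Lipschitz in $s$. So Lemma~\ref{lem:conc} and a union bound over a grid show that $\cS^c$ and $(\Phi_s\cS)^c$ have measure at most $Ch^{-C}\epsilon^c$. On $\cS$, the map $\Phi_s$ changes $\mu$ by a factor between $e^{-\delta}$ and $e^\delta$, and $|\dot x_s-v_s|\le\delta$. Integration along $x_s$ gives
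\begin{equation}\label{eq:shift}
\|(\varphi(x_s)-\varphi(x))1_{\cS}\|\le Ch\|\nabla\varphi\|\qquad(|s|\le h).
\end{equation}
Since $\varphi_k^+=\varphi_{k+1}^-\circ\Phi$, \eqref{eq:diss} gives $\|m_{k+1}(x_+)-m_k(x)\|\le C\Delta_k$. Put $\tilde m_k=\Pi[m_{k+1}(x_+)]$. Gaussian integration by parts gives
\[
h\nabla\tilde m_k=(I-\tfrac{h^2}2U'')\,\Pi\big[v\,(m_{k+1}(x_+)-m_k(x))\big].
\]
By Bessel's inequality and \eqref{eq:shift},
\begin{equation}\label{eq:reg}
\|\tilde m_k-m_k\|+h\|\nabla\tilde m_k\|\le C\Delta_k,\qquad\|m_{k+1}-m_k\|\le C\Delta_k.
\end{equation}

\emph{Taylor expansion.} Let $\mathsf R=(1+\cL)^{-1}$ and $u=\mathsf Rm$, where $m(x)$ is bounded by $4$. Then $|u|+|\nabla u|\le C$, by Bismut's formula. Bochner's formula gives $\|\cL u\|^2=\|\nabla^2u\|^2+\langle\nabla u,U''\nabla u\rangle$. So $\|\cL u\|$ bounds $\|\nabla^2u\|$, $\|\nabla u\|$ and $\kappa^{-1/2}\|U''\nabla u\|$. The function $\mathcal Qu=\nabla^2u[v,v]-g\cdot\nabla u$ has $\Pi\mathcal Qu=-\cL u$ and $\|\mathcal Qu\|\le2\|\cL u\|$. We have
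\begin{align*}
\partial_s^2u(x_s)-(\mathcal Qu)\circ\Phi_s={}&\nabla^2u(x_s)[\dot x_s+v_s,\dot x_s-v_s]+\int_0^s(U''\nabla u)(x_r)\cdot\dot x_r\dd r\\
&+\int_0^s\!\!\int_r^s\nabla^2u(x_t)[\dot x_t,U''(x_r)\dot x_r]\dd t\dd r.
\end{align*}
On $\cS$ each of the three terms has norm at most $C\delta\|\cL u\|$, since $\bar h\le\delta$ and $\bar h^2|\dot x_r|\le\delta$.

Put $r_\pm=u(x_\pm)-u(x)\mp hv\cdot\nabla u$. Taylor's formula gives $\|r_\pm\|\le Ch^2\|\cL u\|$. In the pairing of $p_k^\pm$ with $1_{\cS}(\mathcal Qu)\circ\Phi_s$, replace $p_k^\pm$ by $\tilde m_k(x_s)$, using \eqref{eq:diss}, \eqref{eq:shift} and \eqref{eq:reg}, and then change variables by $\Phi_s$. This gives
\begin{equation}\label{eq:rpm}
\langle p_k^\pm,r_\pm\rangle=-\tfrac{h^2}2\langle m_k,\cL u\rangle+O(h^2\Delta_k\|\cL u\|).
\end{equation}

\emph{A discrete wave equation.} Put $m_k'=m_{k+1}-m_k$. Since $X_{k+1}=x_+(W_k)$ and $X_{k-1}=x_-(Y_k)$,
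\[
\langle m_k',u\rangle=\langle p_k^+,hv\cdot\nabla u+r_+\rangle,\qquad-\langle m_{k-1}',u\rangle=\langle p_k^-,-hv\cdot\nabla u+r_-\rangle.
\]
Take $u=\mathsf Rm_k'$ in the first identity. Then $\|\nabla u\|^2\le\langle m_k',u\rangle$ and $\|\cL u\|\le C\Delta_k$, and therefore
\begin{equation}\label{eq:w1}
\langle m_k',\mathsf Rm_k'\rangle\le Ch^2(\Delta_k^2+a\Delta_k).
\end{equation}
The same identity gives $|\langle m_k',\mathsf Rm_j\rangle|\le Cha^2$ for all $j$. Next, $v_k^+-v_k^-=(\rho-1)v_k^-+\sigma\xi_k$ gives
\[
\langle p_k^+-p_k^-,v\cdot\nabla u\rangle=(\rho-1)\langle p_k^--m_k,v\cdot\nabla u\rangle+\sigma\E\big[(\varphi_k^+(W_k)-\varphi_k^-(Y_k))\,\xi_k\cdot\nabla u(X_k)\big],
\]
which is $O(h\Delta_k\|\nabla u\|)$. Adding the two identities with $u=\mathsf Rm_k$ and using \eqref{eq:rpm}, we obtain
\[
h^2\langle m_k,\cL\mathsf Rm_k\rangle=-\langle m_k'-m_{k-1}',\mathsf Rm_k\rangle+O(h^2a\Delta_k).
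\]
The Poincar\'e inequality gives $\langle m_k,\cL\mathsf Rm_k\rangle\ge\frac12\operatorname{Var}_\mu m_k$, and $|\mu(m_k)|=|\E f(Z_E)1_{\cG'}|\le C\delta a$. Sum by parts over $1\le k\le E-2$, and use \eqref{eq:w1} and \eqref{eq:diss}. The average of $\|m_k\|^2$, and hence that of $\|\varphi_k^+\|^2$, is at most $C(t_0^{-1/2}+\delta)a^2$. For every $k$ we have $\|K^Ef\|^2\le\E\varphi_k^+(W_k)^2\le2\|\varphi_k^+\|^2$. Thus
\[
\|K^Ef\|^2\le C(t_0^{-1/2}+\delta)a^2.
\]

\emph{Rejections.} The two chains agree on $\{\ell>\delta\}\cap\{\max_k|S_k|\le\delta\}$. The event $\{\ell\le\delta\}$ has probability at most $\delta$ and is independent of $Z_0$. The Cauchy--Schwarz inequality and $\mu P=\mu$ give $\|Pf-K^Ef\|\le C\sqrt\delta\,a$. Now take $t_0$ large and $\delta$ small.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Suppose first that $U$ is smooth, as in Section~\ref{sec:one}. Take $t_0$ and $\delta$ from Proposition~\ref{prop:hypo}. We have
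\[
\eta^2\asymp\min\big\{\kappa^2d\,h^3+\kappa^{7/2}d\,h^5,\ \ l^2d\,h^5+\kappa^{3/2}l^2d\,h^7\big\}.
\]
So the choice $h=\Lambda^{-C_0}/\cW$ gives $\eta^2\le C\Lambda^{-3C_0}$ and $\beta\le\Lambda^{-2C_0}$. Also $\log(1/h)\le CC_0\Lambda$, because $\cW\le3\kappa d$.

Take $q=C_0^2\Lambda$. Since $\Lambda\ge2$, for large $C_0$ the bracket in Proposition~\ref{prop:energy} is at most $1/e$, and $\delta/\beta\ge q$. Then $\epsilon\le2Ee^{-q}$. The additive error $\iota$ in Proposition~\ref{prop:hypo} is at most $\exp(CC_0\Lambda-cC_0^2\Lambda)$, which is less than $\varepsilon/(4M_2)$ for large $C_0$.

Let $f=1_A-\mu(A)$ for a Borel set $A$. Each $P^jf$ is centred and bounded by $1$. Iterating Proposition~\ref{prop:hypo} gives
\[
|\nu P^N(A)-\mu(A)|\le M_2\|P^Nf\|\le M_2(2^{-N}+2\iota)\le\varepsilon.
\]

For general $U$, apply this bound to the convolution of $U$ with a Gaussian of variance $s$, which is in the same class. As $s\to0$, the potential and its gradient converge uniformly, so the ratio of the two targets tends to $1$ uniformly. Ties in the acceptance tests have probability zero, because $\ell$ has a density. Hence the chains converge almost surely, and the bound passes to the limit by lower semicontinuity of total variation.\qed

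\section{Discussion and open problems}\label{sec:disc}

\emph{Low dimension.} For $d<\kappa^{1/4}$, the two theorems match only when $\cW\lesssim d\sqrt\kappa$. In particular we have not shown that the term $\kappa^{7/10}d^{1/5}$ is necessary. Our clock uses many stiff coordinates to average out the effect of the perturbation on each of them. We expect $\cW$ to be optimal in low dimension too, but this is open.

\emph{Cold starts.} The cost in Theorem~\ref{thm:main} contains a fixed power of $\log M_2$, which we have not computed. For the Gaussian start of \cite{BR}, $\log M_2$ is of order $d\log(2\kappa)$, and we obtain $d^{O(1)}\cW$ up to logarithms. This still removes the Hessian assumption and improves the dependence on $l$. For example, in fixed dimension and with $l\asymp\kappa^{3/2}$, as in the logistic regression family of \cite{BR}, it gives $\kappa^{9/14}$ in place of $\kappa^{3/4}$. However, the bound of \cite{BR} has the better dependence on $d$ from that start. The optimal cost from the Gaussian start remains open.

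\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app}

Put $\cW_*=\min\{\cW,d\sqrt\kappa\}$, $\theta=h\cW_*$ and $\lambda=C'\log(\kappa d)$, with $C'$ a large constant. We write $a\lesssim b$ for $a\le\lambda^Cb$. A quantity of size $(\kappa d)^Ce^{-c\lambda^2}$ is called negligible. All norms are $L^2$ norms.

\subsection{Reduction to the soft coordinate}

We use targets $U=\frac12(x^1)^2+\sum_{i\ge2}V(x^i)$, and run the adjusted chain from $\mu$. Call $n$ \emph{slow} if $\E|X_n^1-X_0^1|\le c_0$. If $c_0$ is small and $n$ is slow, then $\PP(X_0^1\le0<X_n^1)<\frac18$. From the start in Theorem~\ref{thm:lower}, the event $X_n^1>0$ then has probability less than $\frac14$, while its $\mu$-probability is $\frac12$. So it suffices to find $V$ for which all $n\le\lambda^{-C}\cW_*$ are slow.

Let $\Delta H_V$ be the energy error of one stiff coordinate, and put $\mathfrak a=\E e^{-\Delta H_V/2}\le1$. At stationarity a move is accepted with conditional probability at most $e^{-\Delta H/2}$. By independence and the Cauchy--Schwarz inequality,
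\begin{equation}\label{eq:ball}
\E|X_n^1-X_0^1|\le n(h+h^2)\,\mathfrak a^{d-1}.
\end{equation}
For $V=\kappa x^2/2$, a Gaussian integral gives $\mathfrak a=(1+\bar h^6/64)^{-1/2}$ for every $h$, as in \cite[Appendix~B]{BR}. Then \eqref{eq:ball} is at most $Cn/\sqrt\kappa$, and it proves the theorem unless
\begin{equation}\label{eq:range}
d\ge\lambda^{C''},\qquad\theta\ge\lambda^{C''},\qquad\bar h\beta=\bar h^3\sqrt d\le\lambda.
\end{equation}
We assume \eqref{eq:range}, with $C''$ as large as needed. Then $\bar h$ is smaller than any required power of $1/\lambda$.

\subsection{Clocks}

Let $t=nh$. The proof of Lemma~\ref{lem:O} applies in $L^2$ to the stationary adjusted chain, without a cutoff, because half-steps do not involve $\ell$. For $F=F(z)$ in the first bound and $F=F(z,\ell)=\nabla_v^*\sy$ in the second, it gives
\begin{equation}\label{eq:KV}
\Big\|\sum_{k<n}(F(W_k)-F(Y_k))\Big\|\lesssim\sqrt t\,\|\nabla_vF\|,\qquad\Big\|\sum_{k<n}F(W_k,\ell_k)\Big\|\lesssim\sqrt t\,\Big(\frac{\|\sy\|}h+\frac{\|F\|}{\sqrt h}\Big).
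\end{equation}

Let $\Gamma$ be a function of the stiff coordinates that is odd in the velocity, with $\|\Gamma\|\le1$. Put $R=\Gamma\circ\Phi-\Gamma-h$ and $\Xi=(1-h^2/4)x^1-v^1\Gamma$. A rejection leaves $\Xi$ unchanged. An acceptance changes it by $-v^1R+hx^1\Gamma$, plus a term of mean absolute value at most $Ch(h+\|R\|)$. With $\|\Gamma\|_1=\|\Gamma\|+\|\nabla_v\Gamma\|$, \eqref{eq:KV} gives
\begin{equation}\label{eq:clock}
\E|X_n^1-X_0^1|\lesssim(1+\sqrt t)\|\Gamma\|_1+t(h+\|R\|)+\E\Big|\sum_{k<n}1_{\{\ell_k>\Delta H(W_k)\}}(v^1R-hx^1\Gamma)(W_k)\Big|.
\end{equation}

For $V=\omega^2x^2/2$, define $\vartheta$ by $\cos\vartheta=1-h^2\omega^2/2$, and put $q=x\sin\vartheta/h$. A Verlet step $\Phi_0$ for this potential multiplies $q-\mathrm iv$ by $e^{\mathrm i\vartheta}$.

\begin{lemma}[Gaussian targets]\label{lem:gauss}
If $\beta\ge\lambda$ and $V=\kappa x^2/2$, then all $n\le\lambda^{-C}\sqrt\kappa\,\beta/h$ are slow.
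\end{lemma}

\begin{proof}
A step multiplies $\mathcal Z=-\sum_{i\ge2}(q^i-\mathrm iv^i)^2$ by $e^{2\mathrm i\vartheta}$, and velocity reversal conjugates it. Its mean is $z_0=(d-1)\bar h^2/4\asymp\beta\sqrt d$, and $\|\mathcal Z-z_0\|+\|\nabla_v\mathcal Z\|\le C\sqrt d$. Take
\[
\Gamma=\frac h{2\vartheta}\arctan\frac{\operatorname{Im}\mathcal Z}{\max\{\operatorname{Re}\mathcal Z,\,z_0/2\}}.
\]
Then $\|\Gamma\|_1\le C/(\sqrt\kappa\beta)$. We have $R=0$ unless $|\mathcal Z-z_0|>z_0/4$, and this event has probability at most $Ce^{-c\beta^2}$ by Bernstein's inequality. Also $h\le\lambda/(\sqrt\kappa\beta)$ by \eqref{eq:range}. So \eqref{eq:clock} is $\lesssim(1+t)/(\sqrt\kappa\beta)$, up to a negligible term.
\end{proof}

\subsection{An oscillating potential}

Choose $\omega^2\in[\frac12\kappa,\frac34\kappa]$ so that $\vartheta=\pi/(2M_0+1)$ for an integer $M_0\asymp1/\bar h$. Put
\[
V(x)=\tfrac12\omega^2x^2+a\cos(\lambda x/h).
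\]
If $a\sqrt d\le\alpha/(4\lambda^3)$, then $U\in\mathcal U(\kappa,d,l)$. In this subsection we work with one stiff coordinate and assume $(\kappa d)^{-C}\le a\le\lambda^{-C}$. Its target $\mu_a$ is within a factor $2$ of the Gaussian $\mu_0$. Let
\[
e_j=\frac\lambda h\,x\circ\Phi_0^j=\frac\lambda{\sin\vartheta}(q\cos j\vartheta+v\sin j\vartheta),\qquad v_j=v\circ\Phi_0^j,\qquad\gamma=\sum_{|j|\le M_0}b_jv_j\sin e_j,
\]
where $b_j=b_{-j}\in[0,1]$ and $b_0=1$. Then $\gamma$ is odd in $v$. The Verlet map for $V$ is $\Phi=B\circ\Phi_0\circ B$, with $B(x,v)=(x,v+\frac{a\lambda}2\sin e_0)$.

Define $\|F\|_{-1}=\inf\{\|\sy\|+\|r\|:F=\partial_v^*\sy+r\}$. For $-M_0\le j,k\le M_0+1$, we have $\operatorname{Var}_{\mu_0}(e_j-e_k)\ge c\lambda^2(j-k)^2$, $\operatorname{Var}_{\mu_0}(e_j+e_0)\ge c\lambda^2$ and $|\partial_ve_j|\ge c\lambda|j|$. So the waves $e^{\mathrm ie_j}$ are almost orthogonal. For polynomials $p_j$ of bounded degree, this and one integration by parts in $v$ give
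\begin{equation}\label{eq:waves}
\Big\|\sum_jp_je^{\mathrm ie_j}\Big\|^2\le C\sum_j\|p_j\|^2,\qquad\Big\|\sum_jp_je^{\mathrm ie_j}\Big\|_{-1}^2\le C\sum_j\frac{\|p_j\|^2}{1+j^2}.
\end{equation}

\begin{lemma}\label{lem:drift}
The mean increment $\mathfrak m(a)=\E_{\mu_a}[\gamma\circ\Phi-\gamma]$ is at least $a\lambda/6$.
\end{lemma}

\begin{proof}
Since $\gamma$ is odd, $\mathfrak m(a)=\E_{\mu_a}[\gamma\circ\Phi]$. The value $\mathfrak m(0)$ is negligible. Up to a negligible term,
\[
\mathfrak m'(0)=\E_{\mu_0}\big[-\cos e_0\;\gamma\circ\Phi_0+\tfrac\lambda2\sin e_0\;\partial_v(\gamma\circ\Phi_0)+\tfrac\lambda2(\sin e_0\;\partial_v\gamma)\circ\Phi_0\big].
\]
Expand $\gamma$. Every term is negligible except those in which two equal phases cancel. These are $\frac\lambda2b_{-1}\sin^2e_0$ and $\frac\lambda2b_0\sin^2e_1$. So $\mathfrak m'(0)\ge\lambda/5$.

Finally, $\mathfrak m(a)=\langle\gamma,\varrho_a\rangle_{\mu_0}$, where $\varrho_a$ is the density of the image of $\mu_a$ under $\Phi$. In the variables $(x/h,v)$, $\Phi^{-1}-\Phi_0^{-1}$ is $O(a\lambda)$, and its derivatives of bounded order in $a$ and $v$ are $\lesssim1$. Hence $\|\partial_a^2\varrho_a\|+\|\partial_v\partial_a^2\varrho_a\|\lesssim1$. As $\|\gamma\|_{-1}\le C$ by \eqref{eq:waves}, we get $|\mathfrak m''|\lesssim1$, and Taylor's formula concludes.
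\end{proof}

Put $M=\min\{M_0,\lfloor h^{-1/3}\rfloor\}$. Take $b_j=1$ if $M=M_0$, and $b_j=\min\{1,2(1-|j|/M)_+\}$ otherwise.

\begin{lemma}\label{lem:res}
With these weights, $\|\gamma\|\lesssim M^{1/2}$ and $\|\partial_v\gamma\|\lesssim M^{3/2}$. If $a\le ChM$, then
\[
\|\gamma\circ\Phi-\gamma\|_{-1}\lesssim hM^{3/2},\qquad\|\gamma\circ\Phi-\gamma\|\lesssim hM^{5/2}.
\]
\end{lemma}

\begin{proof}
Take gradients in the variables $(x/h,v)$. By \eqref{eq:waves}, $\nabla^k\gamma$ and $(\nabla^k\gamma)\circ\Phi_0$ have norm $\lesssim M^{k+1/2}$, and $\|(\nabla\gamma)\circ\Phi_0\|_{-1}\lesssim M^{1/2}$.

If $M=M_0$, then $\gamma\circ\Phi_0=\gamma$, because $\Phi_0^{2M_0+1}=-I$. Otherwise $\gamma\circ\Phi_0-\gamma$ has coefficients $O(1/M)$, supported on $|j|\ge M/2$. Its two norms are then $\lesssim M^{-3/2}$ and $\lesssim M^{-1/2}$, which is as required since $hM^3\asymp1$.

The displacement $\Phi-\Phi_0$ and its $v$-derivative are $\lesssim a$ pointwise. Expand $\gamma\circ\Phi-\gamma\circ\Phi_0$ in this displacement. The first-order term has norms $\lesssim aM^{1/2}$ and $\lesssim aM^{3/2}$. The second-order term has $L^2$ norm $\lesssim a^2M^{5/2}$. The remainder is $\lesssim a^3M^4(1+|v|+|q|)$. Since $a\le ChM$ and $hM^3\le1$, the last two are $\lesssim hM^{3/2}$.
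\end{proof}

\subsection{Conclusion}

Write $\cW=\cW_1+\cW_2$, with $\cW_1=\sqrt\kappa\,d^{1/4}$. If $\cW_2\le\cW_1$, then $\sqrt\beta=h\cW_1\ge\theta/2$. So Lemma~\ref{lem:gauss} applies, and it suffices because $\sqrt\kappa\beta/h\ge\cW_1$. From now on $\cW_2\ge\cW_1$. Then $h\cW_2\ge\theta/2$, and the formula for $\eta^2$ in Section~\ref{sec:proof} gives
\begin{equation}\label{eq:theta}
\theta^3\le C\alpha^2/(h^2M^3).
\end{equation}

\emph{Case 1: $\alpha\ge4\lambda^3$.} Take $a=d^{-1/2}$ and $\gamma=v\sin e_0$. The number $\mathfrak a$ is the Hellinger affinity of $\mu_a$ and its image under $\Phi$. So the Cauchy--Schwarz inequality gives $\mathfrak m(a)\le C\sqrt{1-\mathfrak a}$. By Lemma~\ref{lem:drift}, $\mathfrak a^{d-1}\le e^{-c\lambda^2}$, and \eqref{eq:ball} concludes.

In the remaining cases $\alpha\lesssim1$, so \eqref{eq:theta} gives $\theta\lesssim h^{-2/3}/M$.

\emph{Case 2: $\bar h\beta M\ge C\lambda$.} Then $\beta\ge\lambda$. Lemma~\ref{lem:gauss} suffices, because $\sqrt\kappa\beta/h=\bar h\beta/h^2\ge h^{-2}/M\gtrsim\theta/h$.

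\emph{Case 3: $\bar h\beta M\le C\lambda$.} Take $a=hM^{3/2}\sqrt{\theta/d}$. By \eqref{eq:theta} and \eqref{eq:range}, $a\sqrt d\le\alpha/(4\lambda^3)$. Since $\theta\le d\bar h\le Cd/M$, we have $a\le ChM$. Moreover
\begin{equation}\label{eq:small}
\sqrt d\,(a+\bar h^3)\lesssim1/M,\qquad\theta\lesssim M^3.
\end{equation}
The first bound uses $a\sqrt d\,M\lesssim h^{2/3}M^2\le1$. For the second, either $M\asymp h^{-1/3}$ and $\theta\lesssim M$, or $M\asymp1/\bar h$, in which case $\beta\lesssim1$ and $d\lesssim M^4$.

Let $\Gamma=\frac h{(d-1)\mathfrak m(a)}\sum_{i\ge2}\gamma(x^i,v^i)$. Then $\Gamma$ and $R$ are sums of independent centred terms. By Lemmas~\ref{lem:drift} and~\ref{lem:res}, we can write $R=\nabla_v^*\sy+R_0$, with $\sy$ and $R_0$ depending only on the stiff coordinates, and
\[
M\|\Gamma\|+\|\nabla_v\Gamma\|\lesssim\theta^{-1/2},\qquad\|\sy\|+\|R_0\|+\|R\|/M\lesssim h\theta^{-1/2}.
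\]
Since $\theta\lesssim h^{-2/3}/M$, the first two terms of \eqref{eq:clock} are $\lesssim\sqrt{(1+t)/\theta}+t/\theta$. We show the same for the sum.

Let $\Delta H'$ be the energy error of all the stiff coordinates. By \eqref{eq:tau}, $\Delta H_V$ and $\partial_v\Delta H_V$ are $\lesssim(a+\bar h^3)(1+|v|+|q|)^2$. Since $\E e^{-\Delta H_V}=1$, also $|\E\Delta H_V|\lesssim(a+\bar h^3)^2$. By \eqref{eq:small}, $\|\Delta H'\|\lesssim1/M$, and $|\nabla_v\Delta H'|\lesssim1/M$ outside an event of negligible probability. The energy error of the soft coordinate is of order $h^3$. So we may replace the acceptance indicator by $1'=1_{\{\ell>\Delta H'\}}$, at a cost $\lesssim th\lesssim t/\theta$.

Since $\Pi\Gamma=0$, the function $hx^1\Gamma$ is a divergence in $v$ of a field of norm at most $h\|\Gamma\|$. By \eqref{eq:KV} its sum is $\lesssim\sqrt{t/\theta}$. The sum of $(1-1')hx^1\Gamma$ has mean absolute value at most $t\|\Gamma\|\|\Delta H'\|$, which is $\lesssim t/\theta$ by \eqref{eq:small}.

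For the last term put $\psi=\min\{1,M^2(\ell-\Delta H')_+\}$. Then
\[
1'R=\nabla_v^*(\psi\sy)+R_1,\qquad R_1=\sy\cdot\nabla_v\psi+\psi R_0+(1'-\psi)R.
\]
The event $0<\ell-\Delta H'<M^{-2}$ has probability at most $M^{-2}$ given $z$. So $\|R_1\|\lesssim h\theta^{-1/2}$. Since $R_1$ does not depend on $v^1$, we have $1'v^1R=\nabla_v^*(v^1\psi\sy)+\partial_{v^1}^*R_1$. By \eqref{eq:KV} and $M\sqrt h\le1$, its sum is $\lesssim\sqrt{t/\theta}$.

Altogether $\E|X_n^1-X_0^1|\lesssim\sqrt{(1+t)/\theta}+t/\theta$. Hence all $n\le\lambda^{-C}\theta/h=\lambda^{-C}\cW_*$ are slow.\qed

\end{document}
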